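\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}

\begin{document}

\title{Associativity of multiplication kernels via an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kontsevich and Odesskii that their kernel for the projective line with four singular points is a multiplication kernel of birational type. The required change of variables is an explicit involution, obtained by solving two linear equations. No elliptic curves, elimination or computer algebra are used. The same involution gives a generalized product for any larger number of singular points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal explanation of the proof}

Suppose that a product of functions of one variable is given by
$$f*g(y)=\int K(x_1,x_2,y,q)f(x_1)g(x_2)\,dx_1dx_2dq,$$
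where $K$ is symmetric in $x_1,x_2$ and $q$ denotes auxiliary variables. The product is associative if the integral of
$$K(x_1,x_2,y,q)K(y,x_3,z,q')\,dy\,dq\,dq'$$
is symmetric in $x_2,x_3$. Kontsevich and Odesskii \cite{KO} call $K$ a multiplication kernel of birational type if this symmetry comes from a birational change of the variables $(y,q,q')$. Their main example is attached to the general Heun equation, and its associativity is \cite[Theorem 2.3.1]{KO}. This is the theorem we prove.

The idea is as follows. In suitable coordinates, the domain of integration is given by an equation $B(a,c)=1$. Here $B$ is bilinear and takes values in the two-dimensional space of polynomials of degree at most one. The variables $x_1,z$ determine two vectors $\xi,\zeta$. Put
$$X=B(\xi,c),\qquad Z=B(a,\zeta),\qquad T=B(\xi,\zeta).$$
The only factor of the integrand which is not symmetric in $x_2,x_3$ is a power of $X(1/x_2)Z(1/x_3)$. Three vectors in a plane are linearly dependent, so generically we can write $\sigma X+\tau Z+\sigma\tau T=0$ with $\sigma,\tau\ne0$. This one relation shows that the shift
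$$(a,c)\mapsto(a+\sigma\xi,\;c+\tau\zeta)$$
preserves the equation $B=1$, exchanges $X$ and $Z$ up to reciprocal factors, and changes the sign of the volume form.

\subsection{Relations to earlier work}

The proof in \cite{KO} fibres each of the two five-dimensional domains into curves and reduces these to plane cubics by elimination. It then compares $j$-invariants, exhibits rational points to obtain an isomorphism, and checks the volume forms. The computations of the $j$-invariants and of the volume forms are not displayed there. We know of no other proof of the theorem.

A kernel without auxiliary variables appeared earlier in \cite{K}. It is studied in \cite{GMRS}, and is related to the addition law of an elliptic curve and to two-valued groups in \cite{BGR}. A different kernel, defined on the moduli space of parabolic bundles for any number of points, was found by Gaiotto \cite{G}. Its intertwining property was proved by Klyuev and Raman \cite{KR}.

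Several ingredients below are borrowed. Up to normalization, our coordinates $a_i$ are the variables $q_{i,+}$ of \cite[Section 2.4]{KO}. Passing from one solution of a system with two solutions to the other is the classical Vieta involution, and the change of sign of the Jacobian is an instance of the Euler--Jacobi relation. The idea of shifting along a pair of vectors was suggested by Vinnikov's elementary transformations of determinantal representations \cite{V}. The proofs use no result from these papers.

\subsection{Content of the paper}

In Section 2 we state the theorem, construct the involution and give the proof. In Section 3, which is not needed for that proof, we apply the involution to the generalized products of \cite[Section 2.4]{KO}. We obtain a version of \cite[Conjecture 2.4.1]{KO} in which the intermediate variables are unordered.

\section{The kernel with 4 singular points}

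\subsection{Formulation of the theorem}

Fix a field of characteristic zero and an element $t\ne0,1$ of it. We adjoin independent variables $x_1,x_2,x_3,z$ to this field and treat them as constants. The kernel of \cite[Example 2.3.1]{KO} is
\begin{align*}
K(x_1,x_2,y,q_1,q_2)={}&(x_1x_2)^{1-s_1}\big((x_1-1)(x_2-1)\big)^{1-s_2}\big((x_1-t)(x_2-t)\big)^{1-s_3}\\
&\times(1-q_1-q_2)^{s_1-r-1}q_1^{s_2-r}q_2^{s_3-r}(q_1q_2+vq_1+uq_2)^{r-2},
\end{align*}
where $s_1,s_2,s_3,r$ are arbitrary exponents and
$$u=\frac{(x_1-1)(x_2-1)(y-1)}{(t-1)^2},\qquad v=\frac{(x_1-t)(x_2-t)(y-t)}{t(t-1)^2}.$$
On the space $\A^5$ with coordinates $y,q_1,\dots,q_4$ put
$$\Omega(x_1,x_2,x_3)=K(x_1,x_2,y,q_1,q_2)K(y,x_3,z,q_3,q_4)\,dy\wedge dq_1\wedge\dots\wedge dq_4.$$
This expression has the shape $f_1^{s_1}f_2^{s_2}f_3^{s_3}f_4^{r}\,\nu$, with rational functions $f_j$ and a rational $5$-form $\nu$. An equality of two such expressions means equality of each $f_j$ and of $\nu$, so no choice of branches is involved.

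\medskip

{\bf Theorem 2.1.1.} There is a birational involution $\mu$ of $\A^5$, depending only on $t,x_1,z$, such that
\begin{equation}\label{main}
\mu^*\,\Omega(x_1,x_3,x_2)=-\,\Omega(x_1,x_2,x_3).
\end{equation}
There is also a birational automorphism of $\A^5$, independent of the exponents, for which (\ref{main}) holds with the plus sign.

\medskip

Theorem 2.3.1 of \cite{KO} asserts that some birational map satisfies (\ref{main}) up to sign, so either assertion implies it.

\subsection{An involution associated with two bilinear equations}

Let $t_0,\dots,t_m$ be pairwise distinct constants, where $m\ge2$. Theorem 2.1.1 needs only $m=2$. Define two affine subspaces of $\A^{m+1}$ by
$$\Delta=\Big\{a;\ \sum a_i=1\Big\},\qquad H=\Big\{\eta;\ \sum\eta_i=0,\ \sum t_i\eta_i=-1\Big\}.$$
Fix $\xi,\zeta\in H$ with all coordinates non-zero. For $(\eta,a,c)\in H\times\Delta\times\Delta$ put
$$\kappa_i=\frac{\eta_i}{a_ic_i},\qquad X(w)=\sum_{i=0}^m(w-t_i)\frac{\xi_i\eta_i}{a_i},\qquad Z(w)=\sum_{i=0}^m(w-t_i)\frac{\zeta_i\eta_i}{c_i},$$
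$$\omega=vol_H\wedge\bigwedge_{i=1}^m d\log\frac{a_i}{a_0}\wedge\bigwedge_{i=1}^m d\log\frac{c_i}{c_0},$$
where $vol_H$ is a translation invariant volume form on $H$.

\medskip

{\bf Lemma 2.2.1.} There is a birational involution $\mu$ of $H\times\Delta\times\Delta$ with the following properties:

{\bf 1.} $\mu^*\kappa_i=\kappa_i$ for all $i$.

{\bf 2.} $\mu^*\big(X(w)Z(w')\big)=X(w')Z(w)$ for all constants $w,w'$.

{\bf 3.} $\mu^*\omega=-\omega$.

\medskip

{\bf Proof.} We use $\kappa$ as coordinates in place of $\eta$. On the affine space $W=\A^{m+1}\times\Delta\times\Delta$ with points $(\kappa,a,c)$ consider
$$B(a,c)=\sum_{i=0}^m(w-t_i)\kappa_ia_ic_i=B_0+B_1w,$$
and let $V\subset W$ be given by $B(a,c)=1$, that is, $B_0=1$, $B_1=0$. These equations say that the vector with coordinates $\eta_i=\kappa_ia_ic_i$ lies in $H$. Hence $V$ is birational\footnote{$V$ is irreducible. Its two equations are linear in $\kappa$. They are solvable only if at least two of the products $a_ic_i$ are non-zero, and then they are independent. So $V$ is an affine bundle over an open subset of $\Delta\times\Delta$.} to $H\times\Delta\times\Delta$. We have
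$$X=B(\xi,c),\qquad Z=B(a,\zeta),\qquad\text{and we put}\quad T=B(\xi,\zeta).$$
These are three vectors in the plane of polynomials in $w$ of degree at most one.

Let $U\subset V$ be the open set where any two of $X,Z,T$ are linearly independent. To see that $U$ is not empty, fix $\eta\in H$ with non-zero coordinates. Then $X,Z,T$ are the images of the vectors
$$(\xi_i/a_i)_i,\qquad(\zeta_i/c_i)_i,\qquad\big(\xi_i\zeta_i/(a_ic_i)\big)_i$$
under the surjective linear map $\phi\mapsto\sum(w-t_i)\eta_i\phi_i$. For generic $(a,c)$, any two of these vectors represent a generic point of $\P^m\times\P^m$, so their images are independent.

On $U$ we can write $T$ uniquely as a linear combination of $X$ and $Z$, and both coefficients are non-zero. So there are unique invertible functions $\sigma,\tau$ on $U$ with
\begin{equation}\label{rel}
\sigma X+\tau Z+\sigma\tau T=0.
\end{equation}
Define
$$\mu(\kappa,a,c)=(\kappa,\;a+\sigma\xi,\;c+\tau\zeta).$$
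This point lies in $W$ because $\sum\xi_i=\sum\zeta_i=0$. It lies in $V$ because, by bilinearity, $B(a,c)$ changes by the l.h.s. of (\ref{rel}). Using (\ref{rel}) again we get
\begin{equation}\label{swap}
\mu^*X=X+\tau T=-\frac{\tau}{\sigma}Z,\qquad \mu^*Z=Z+\sigma T=-\frac{\sigma}{\tau}X,\qquad\mu^*T=T.
\end{equation}
Thus $\mu(U)\subset U$, and at the new point the relation (\ref{rel}) is solved by $(-\sigma,-\tau)$. Hence $\mu$ is an involution of $U$. Property {\bf 1} holds by definition, and {\bf 2} follows from (\ref{swap}).

To prove {\bf 3}, take a translation invariant volume form $vol_W$ on $W$. We compute the Gelfand--Leray form\footnote{This is the restriction to $V$ of any form $\theta$ with $dB_0\wedge dB_1\wedge\theta=vol_W$. The restriction does not depend on the choice of $\theta$.} $vol_W/(dB_0\wedge dB_1)$ on $V$ in two systems of coordinates. In the coordinates $(\eta,a,c)$ on $W$, the form $vol_W$ is a constant multiple of
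$$d\eta_0\wedge\dots\wedge d\eta_m\wedge\frac{da_1\wedge\dots\wedge da_m}{a_0a_1\cdots a_m}\wedge\frac{dc_1\wedge\dots\wedge dc_m}{c_0c_1\cdots c_m}.$$
Since $\sum a_i=\sum c_i=1$, the two fractions equal $\bigwedge d\log(a_i/a_0)$ and $\bigwedge d\log(c_i/c_0)$. The functions $B_0,B_1$ are linear forms in $\eta$ alone. So the Gelfand--Leray form is a non-zero constant multiple of $\omega$.

Now choose affine coordinates $\alpha,\gamma,I_1,\dots,I_{3m-1}$ on $W$ such that $\partial_\alpha=(0,\xi,0)$ and $\partial_\gamma=(0,0,\zeta)$. Then $\partial_\alpha B=X$ and $\partial_\gamma B=Z$, which gives
$$\omega=\mathrm{const}\cdot\frac{dI_1\wedge\dots\wedge dI_{3m-1}}{\det(X,Z)},$$
the determinant being taken in the basis $1,w$. The map $\mu$ preserves each $I_j$, and by (\ref{swap}) it changes the sign of $\det(X,Z)$. $\square$

\subsection{Proof of Theorem 2.1.1}

Take $m=2$ and $(t_0,t_1,t_2)=(0,1,1/t)$. The line $H$ has the parametrization
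$$e(y)=\frac ty\Big(1,\ \frac{y-1}{1-t},\ \frac{y-t}{t-1}\Big),$$
which is affine in $1/y$. Put $\xi=e(x_1)$, $\zeta=e(z)$, $S=1-q_1-q_2$, $S'=1-q_3-q_4$. Identify $\A^5$ birationally with $H\times\Delta\times\Delta$ by
$$\eta=e(y),\qquad a=\frac{(1,-q_1,-q_2)}{S},\qquad c=\frac{(1,-q_3,-q_4)}{S'}.$$
With $vol_H=dy/y^2$ we have
\begin{equation}\label{kap}
\kappa_0=\frac{tSS'}{y},\qquad\frac{\kappa_0}{\kappa_1}=(1-t)\frac{q_1q_3}{y-1},\qquad\frac{\kappa_0}{\kappa_2}=(t-1)\frac{q_2q_4}{y-t},
\end{equation}
$$\omega=\frac{dy}{y^2}\wedge\frac{dq_1}{q_1}\wedge\dots\wedge\frac{dq_4}{q_4}.$$
The vector with coordinates $(1/x_2-t_i)\xi_i\eta_i$ is $\frac{t^2}{x_1x_2y}(1,-u,-v)$. Therefore
$$q_1q_2+vq_1+uq_2=\frac{x_1x_2y\,q_1q_2}{t^2S}\,X(1/x_2).$$
In the same way, the corresponding polynomial in $K(y,x_3,z,q_3,q_4)$ equals $\frac{zx_3y\,q_3q_4}{t^2S'}Z(1/x_3)$. Substituting these two expressions into $\Omega$ we obtain
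\begin{align*}
\Omega(x_1,x_2,x_3)={}&C\,\Big(\frac{SS'}{y}\Big)^{s_1-2r+1}\Big(\frac{q_1q_3}{y-1}\Big)^{s_2-1}\Big(\frac{q_2q_4}{y-t}\Big)^{s_3-1}\\
&\times\big(X(1/x_2)Z(1/x_3)\big)^{r-2}\,\omega,
\end{align*}
where the constant
$$C=\Big(\frac{x_1x_2x_3z}{t^4}\Big)^{r-2}\prod_{j=1}^3x_j^{1-s_1}(x_j-1)^{1-s_2}(x_j-t)^{1-s_3}$$
is symmetric in $x_2,x_3$. Let $\mu$ be the involution of Lemma 2.2.1. By (\ref{kap}) and property {\bf 1} it preserves the first three brackets. By {\bf 2} it interchanges $x_2$ and $x_3$ in the fourth, and by {\bf 3} it changes the sign of $\omega$. This proves (\ref{main}).

For the plus sign, write $\mu=\mu_{x_1}$ and recall that $\Omega$ is symmetric in its first two arguments. Applying (\ref{main}) twice, with permuted variables, we get
$$\mu_{x_2}^*\mu_{x_3}^*\,\Omega(x_1,x_3,x_2)=-\mu_{x_2}^*\,\Omega(x_3,x_2,x_1)=\Omega(x_1,x_2,x_3).\qquad\square$$

{\bf Example 2.3.1.} Let $t=-1$, $x_1=\frac13$, $z=-\frac13$ and $(y,q_1,\dots,q_4)=(\frac15,-1,1,1,-1)$. Then $X=11w-8$, $Z=-14w-7$, $T=55w+2$, so $\sigma=\frac9{22}$ and $\tau=-\frac9{17}$. The image of this point under $\mu$ is $(\frac{187}{125},\frac{31}{5},-\frac45,\frac1{10},\frac{13}{5})$.

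\section{The kernel with more than 4 singular points}

\subsection{A generalized product}

Let $n\ge1$, $m=n+1$, and let $t_0=0,t_1,\dots,t_m$ be pairwise distinct. Put
$$p_i=\prod_{j\ne i}(t_i-t_j),\qquad N_i=\frac{(x_1-t_i)\cdots(x_{2n+1}-t_i)}{p_i^2},\qquad u_i=\frac{N_i}{N_0}.$$
For exponents $s,k_0,\dots,k_m$ with $k=k_0+\dots+k_m$, the kernel of \cite[Example 2.4.1]{KO} is\footnote{There the points $t_1,\dots,t_m$ are called $1,t_1,\dots,t_n$, and $k_0$ is called $k_{n+2}$.}
$$K_n=(x_1\cdots x_{2n+1})^s\prod_{i=1}^mu_i^{-k_i}q_i^{2k_i-1}\cdot\Big(1+\sum_{i=1}^mq_i\Big)^{s-k}\Big(1+\sum_{i=1}^m\frac{u_i}{q_i}\Big)^{s+k}.$$
Let ${\bf x},{\bf y},{\bf z}$ be $n$-tuples of variables, and let $x',x''$ be two more variables. The elementary symmetric functions $\varepsilon_1,\dots,\varepsilon_n$ of ${\bf y}$ are coordinates on $Sym^n\A^1$. On $Sym^n\A^1\times\A^m\times\A^m$ put
$$\Omega_n(x',x'')=K_n({\bf x},x',{\bf y},q)\,K_n(x'',{\bf y},{\bf z},q')\;\bigwedge_{j=1}^nd\varepsilon_j\wedge\bigwedge_{i=1}^mdq_i\wedge\bigwedge_{i=1}^mdq'_i.$$

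{\bf Theorem 3.1.1.} There is a birational involution $\mu$ of $Sym^n\A^1\times\A^m\times\A^m$, depending only on ${\bf x},{\bf z}$ and the $t_i$, such that $\mu^*\Omega_n(x'',x')=-\Omega_n(x',x'')$.

\medskip

{\bf Proof.} For a polynomial $f$ of degree at most $m$, the sum $\sum f(t_i)/p_i$ is its coefficient in degree $m$, by Lagrange interpolation. Hence $f\mapsto(f(t_i)/p_i)_i$ identifies the polynomials of degree $n$ with leading coefficient $-1$ with $H$. In other words,
$$e({\bf y})_i=-(t_i-y_1)\cdots(t_i-y_n)/p_i$$
defines an isomorphism $Sym^n\A^1\to H$, affine in the $\varepsilon_j$. We take $vol_H=\bigwedge d\varepsilon_j$ and
$$\xi=e({\bf x}),\quad\eta=e({\bf y}),\quad\zeta=e({\bf z}),\quad a=\frac{(1,q_1,\dots,q_m)}{1+\sum q_i},\quad c=\frac{(1,q'_1,\dots,q'_m)}{1+\sum q'_i}.$$
For the first kernel in $\Omega_n$ we have $N_i=(x'-t_i)\xi_i\eta_i$, so
$$X(x')=N_0\Big(1+\sum q_i\Big)\Big(1+\sum\frac{u_i}{q_i}\Big).$$
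Collecting the factors with exponents $s$ and $k_i$ gives
$$K_n({\bf x},x',{\bf y},q)=\frac{\big(p_0^2X(x')\big)^s}{q_1\cdots q_m}\prod_{i=0}^m\Big(\frac{a_i^2X(x')}{(x'-t_i)\xi_i\eta_i}\Big)^{k_i}.$$
The second kernel is given by the same formula with $Z,x'',\zeta,c,q'$ in place of $X,x',\xi,a,q$. Therefore
$$\Omega_n(x',x'')=\big(p_0^4X(x')Z(x'')\big)^s\prod_{i=0}^m\Big(\frac{X(x')Z(x'')}{\kappa_i^2\,\xi_i\zeta_i(x'-t_i)(x''-t_i)}\Big)^{k_i}\,\omega,$$
and the theorem follows from Lemma 2.2.1. $\square$

\subsection{Comparison with the statements of Kontsevich and Odesskii}

{\bf Remark 3.2.1.} For $n=1$ and $(t_1,t_2)=(1,t)$, the kernel $K_1$ is the integrand in \cite[Theorem 3.3.2]{KO}, with the exponents renumbered. Composing two involutions as at the end of Section 2.3 gives the birational identity stated there, with its plus sign.

\medskip

{\bf Remark 3.2.2.} Conjecture 2.4.1 of \cite{KO} is written with ordered variables $y_1,\dots,y_n$ and the form $\bigwedge dy_j$. Theorem 3.1.1 uses unordered variables and the form
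$$\bigwedge_j d\varepsilon_j=\pm\prod_{i<j}(y_i-y_j)\bigwedge_j dy_j.$$
This is natural for a product with values in symmetric functions. For $n>1$, however, the two statements are different, and we make no claim about the conjecture in its literal form.

\end{document}
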